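\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\bibaut#1{{\sc #1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Mo}[1]{\overline{M}_{0,#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
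\newcommand{\wt}{\widetilde}

\begin{document}
\title{On the topological symmetries and the global rigidity of $\Mo{n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mo{n}$ be the moduli space of stable rational curves with $n\geq 6$ markings. By theorems of \textit{A. Bruno} and \textit{M. Mella}, and of \textit{P. Hacking}, its automorphism group is $S_n$ and it has no infinitesimal deformations. We prove a topological form of the first theorem and a global form of the second. The automorphism group of the integral cohomology ring of $\Mo{n}$ is $S_n\times S_2$, where $S_2$ is generated by complex conjugation, and every compact Lie group acting faithfully by homeomorphisms on a closed manifold with this cohomology ring embeds in $S_n\times S_2$. Furthermore, if one geometric fiber of a smooth projective family over a connected base is $\Mo{n}$ then all of them are, in any characteristic. These statements are all false for $n=5$.
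\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Moduli spaces of curves are expected to have only the symmetries that come from the moduli problem, and no moduli of their own. The first expectation goes back to the work of \textit{H. L. Royden} on Teichm\"uller space \cite{Ro}. For the Deligne-Mumford compactification in genus zero, \textit{A. Bruno} and \textit{M. Mella} proved that $\Aut(\Mo{n})\cong S_n$ for $n\geq 5$ \cite{BM2}. Then \textit{A. Massarenti} and \textit{M. Mella} \cite{MaM} treated the spaces of weighted pointed curves of \textit{B. Hassett} \cite{Ha}, in positive genus and along Kapranov's construction of $\Mo{n}$. The second expectation was confirmed infinitesimally by \textit{P. Hacking} \cite{Hac}, and for $\Mo{n}$ in positive characteristic by \textit{B. Fantechi} and \textit{A. Massarenti} \cite{FM}.

These results concern one algebraic structure and its small deformations. They leave open whether another complex structure, or a Riemannian metric, on the same manifold may be more symmetric. They also leave open whether $\Mo{n}$ may degenerate to a different smooth variety, as the rigid surface $\P^1\times\P^1$ degenerates to the Hirzebruch surface $\F_2$. Both things happen for $n=5$, see Example \ref{five}. We show that neither happens afterwards.

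\begin{theoremn}\label{th:top}
Let $n\geq 6$.
\begin{itemize}
\item[-] The automorphism group of the graded ring $H^*(\Mo{n}(\mathbb{C}),\Z)$ is $S_n\times S_2$, generated by the permutations of the markings and by complex conjugation.
\item[-] Let $M$ be a closed topological manifold whose integral cohomology ring is isomorphic to that of $\Mo{n}(\mathbb{C})$. A compact Lie group acting continuously and faithfully on $M$ acts faithfully on $H^2(M,\Z)$, and is therefore isomorphic to a subgroup of $S_n\times S_2$.
\end{itemize}
\end{theoremn}

Here finite groups count as compact Lie groups. Thus $\Mo{n}(\mathbb{C})$ carries no non-trivial circle action, and the isometry group of any Riemannian metric on it embeds in $S_n\times S_2$. Statements of this kind for metrics on Teichm\"uller space are due to \textit{B. Farb} and \textit{S. Weinberger} \cite{FW}, and to \textit{G. Avramidi} \cite{Av}. They rely on the mapping class group, whereas $\Mo{n}(\mathbb{C})$ is simply connected.

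\begin{theoremn}\label{th:rig}
Let $n\geq 6$, and let $f:\cX\rightarrow B$ be either
\begin{itemize}
\item[-] a smooth projective morphism to a connected Noetherian scheme, or
\item[-] a proper holomorphic submersion with K\"ahler fibers onto a connected complex manifold.
\end{itemize}
If one geometric fiber of $f$ is isomorphic to $\Mo{n}$, then all geometric fibers are.
\end{theoremn}

For polarized varieties that are not ruled, uniqueness of smooth limits is a theorem of \textit{T. Matsusaka} and \textit{D. Mumford} \cite{MMu}. For rational varieties it often fails. The classical cases in which it holds are the projective space \cite{Si} and, under K\"ahler deformation, the irreducible Hermitian symmetric spaces of compact type \cite{HM}, which have Picard number one.

Our starting point is the strategy of \cite{BM2} and \cite{MaM}, where an automorphism is controlled by its effect on the forgetful maps. We show that these maps can be recovered from the cup product alone: a rational divisor class has square zero only if it comes from $\Mo{5}$. The second ingredient is a study of the relations $D_I\cdot D_J=0$ between disjoint boundary divisors. Both a cohomologically trivial group action and a degeneration perturb these relations, and we determine all such perturbations to first order. The idea of excluding group actions by means of deformations of the cohomology ring is due to \textit{V. Puppe}, see \cite{Pu}. In our case some non-trivial perturbations exist, and they have to be dealt with separately in each of the two theorems. We do not treat positive genus, general weights, or non-K\"ahler limits, and we do not settle the conjecture of \cite{BM1} on arbitrary fibrations of $\Mo{n}$.

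Section \ref{KK} collects what we need from the work of Keel and Kapranov. In Section \ref{FIB} we classify the classes of square zero and compute the automorphisms of the cohomology ring. The perturbations of Keel's relations are studied in Section \ref{DEF}. They are applied to group actions in Section \ref{AUT}, and to degenerations in Section \ref{RIG}.

\section{Keel's and Kapranov's descriptions of $\Mo{n}$}\label{KK}
Let $n\geq 5$, $[n]=\{1,...,n\}$ and $N=n-3=\dim\Mo{n}$. We write $ab$ for $\{a,b\}$, $XY$ for the union of two disjoint sets, and $X^c$ for $[n]\setminus X$.

A \textit{split} is an unordered partition $[n]=I\sqcup I^c$ into two sets with at least two elements each. We name it by either of its sides. It is a \textit{pair} if one side has two elements, and it is \textit{large} otherwise. The corresponding boundary divisor is
$$D_I\cong\Mo{I\cup\{*\}}\times\Mo{I^c\cup\{*\}}.$$
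Two splits \textit{cross} if each side of the one meets both sides of the other, and they are \textit{compatible} otherwise. Distinct, pairwise compatible splits give divisors meeting transversally along an irreducible stratum.

For $R\subseteq[n]$ let $\pi_R:\Mo{n}\rightarrow\Mo{R}$ be the morphism forgetting the markings outside $R$. If $S=abcd$, we denote by $H_S$ the class of a fiber of $\pi_S:\Mo{n}\rightarrow\P^1$. The three boundary fibers are $G_{ab|cd}$, $G_{ac|bd}$, $G_{ad|bc}$, where
$$G_{ab|cd}=\sum_{a,b\in I,\ c,d\notin I}D_I.$$
We say that $I$ \textit{bisects} $S$ if $|I\cap S|=2$. Splits appearing in different boundary fibers cross. In particular, if $I$ bisects $S$ then $H_S$ is the class of a sum of divisors $D_J$ with $J$ crossing $I$. The following is the main result of \cite{Ke}.

\begin{Theorem}\label{keel}
Over any algebraically closed field, the Chow ring $A=\bigoplus A^i$ of $\Mo{n}$ is generated by the classes $D_I$, and its relations are generated by
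\begin{itemize}
\item[-] the linear relations $G_{ab|cd}=G_{ac|bd}=G_{ad|bc}$,
\item[-] the quadratic relations $D_ID_J=0$, for $I$ crossing $J$.
\end{itemize}
It is a free $\Z$-module satisfying Poincar\'e duality, and over $\mathbb{C}$ the cycle map $A\rightarrow H^*(\Mo{n},\Z)$ is an isomorphism.
\end{Theorem}

For a commutative ring $k$ we set $A_k=A\otimes k$. The one-dimensional strata, or \textit{F-curves}, span $A^{N-1}$. The class of an F-curve depends only on the partition $P$ of $[n]$ into four non-empty parts cut out by the moving component, and we denote it by $F_P$. By \cite{KM} we have
\begin{equation}\label{eq:DF}
D_I\cdot F_P=\left\{\begin{array}{rl}
1 & \text{if $I$ is a union of two parts of $P$,}\\
-1 & \text{if $I$ or $I^c$ is a part of $P$,}\\
0 & \text{otherwise.}
\end{array}\right.
\end{equation}
For a triple $\tau=abc$ we write $F_\tau$ for the class of the partition $(a,b,c,\tau^c)$.

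Let $L$ be a set of two markings. We say that $u\in A^1_k$ \textit{vanishes on $D_L$} if its restriction to $D_L\cong\Mo{n-1}$ is zero. Equivalently, $u\cdot F_P=0$ whenever $L$ lies in a part of $P$. This is the case if $uD_L=0$, because such a class $F_P$ is a multiple of $D_L$ in $A$.

\subsubsection*{Kapranov's coordinates}
Fix a marking $r$, the \textit{root}. By \cite{Ka} the class $\psi_r$ defines a birational morphism $\Mo{n}\rightarrow\P^{n-3}$. It is an iterated blow-up of linear spaces indexed by the proper subsets $X\subsetneq[n]\setminus r$ with $|X|\geq 3$. The center indexed by $X$ has codimension $|X|-1$, and its exceptional divisor is $D_X$.

\begin{Construction}\label{coord}
Any $u\in A^1_k$ can be written uniquely as
$$u=m([n]\setminus r)\,\psi_r-\sum_{X\subsetneq[n]\setminus r,\ |X|\geq 3}m(X)D_X.$$
Set $m(X)=0$ for $|X|\leq 2$. The degree of $\psi_r$ on $F_P$ is one if $\{r\}$ is a part of $P$, and zero otherwise. Hence, if $X,Y,Z$ are the three parts of $P$ not containing $r$, Equation (\ref{eq:DF}) gives
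\begin{equation}\label{eq:third}
u\cdot F_P=m(XYZ)-m(XY)-m(XZ)-m(YZ)+m(X)+m(Y)+m(Z).
\end{equation}
By induction on $|X|$, this formula expresses $m(X)$ in terms of the degrees of $u$ on the classes $F_P$ such that $X^c$ lies in a part of $P$. We draw the following consequences.
\begin{itemize}
\item[-] The element $m(X)$ does not depend on the choice of the root in $X^c$. So it is defined for every proper subset $X\subsetneq[n]$.
\item[-] Embed $\Mo{X\cup\{*\}}$ in $\Mo{n}$ by attaching at $*$ a fixed tail carrying $X^c$. The coordinates of the restriction of $u$, with root $*$, are the $m(Y)$ for $Y\subseteq X$.
\item[-] If $u$ vanishes on $D_L$ and $L\cap X=\emptyset$, then $m(X)=0$.
\item[-] If the root lies in $R$, the coordinates of $\pi_R^*u'$ are $m(X)=m'(X\cap R)$, where $m'$ are those of $u'$.
\end{itemize}
\end{Construction}

The coordinates for different roots are related by Cremona transformations. We record this in a symmetric form. For $d\in k^n$ let $d(X)=\sum_{i\in X}d_i$.

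\begin{Lemma}\label{compl}
For $u\in A^1_k$ there are unique $W\in k$ and $d\in k^n$, depending linearly on $u$, such that, setting $m([n])=W$, we have
\begin{equation}\label{eq:compl}
m(X)-m(X^c)=W-d(X^c)\quad\text{for all }X\subseteq[n].
\end{equation}
In particular $d([n])=2W$.
\end{Lemma}
\begin{proof}
Equation (\ref{eq:compl}) forces $m([n]\setminus i)=W-d_i$ and $m([n]\setminus ij)=W-d_i-d_j$, which gives uniqueness. It is enough to check existence on boundary divisors.

If $I$ is large, then $D_I$ has $m(I)=m(I^c)=-1$ and no other non-zero coordinate, and we take $W=0$, $d=0$. The divisor $D_{ab}$ is exceptional if the root is $a$ or $b$, and it is the strict transform of a hyperplane otherwise. So $m([n]\setminus ab)=-1$, $m(X)=1$ for $X\supsetneq ab$, and the other coordinates vanish. We take $W=1$, and for $d$ the indicator vector $\mathbf{1}_{ab}$.
\end{proof}

\begin{Remark}\label{basis}
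The proof shows that two distinct boundary divisors are linearly independent over any field. It also shows that the $D_I$ with $I$ large are a basis of the kernel of $d:A^1_\Q\rightarrow\Q^n$, a class in the kernel being equal to $-\sum m(I)D_I$.

The class $H_S$ has $m(X)=\max\{|X\cap S|-2,0\}$ and $d=\mathbf{1}_S$. For $|S'|=4$ the linear form $m(S')-\sum_{\tau\subset S',|\tau|=3}m(\tau)$ takes the value $-2$ on $H_{S'}$, and vanishes on the other $H_S$. Hence the classes $H_S$ are linearly independent over $\Q$.
\end{Remark}

\begin{Example}\label{five}
The surface $\Mo{5}$ is the blow-up of $\P^2$ at four general points. Letting three of the points become collinear we get a smooth limit containing a $(-2)$-curve. The homotheties fixing the line pointwise and centered at the fourth point act on this limit, which is diffeomorphic to $\Mo{5}$. Moreover, the cohomology ring has the infinite group $O(1,4;\Z)$ as a group of automorphisms. So the bound $n\geq 6$ is sharp in all our statements. Nor do the statements extend to all Hassett's spaces, since these include $\P^1\times\P^1$ and the toric Losev-Manin spaces \cite[Section 6]{Ha}.
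\end{Example}

\section{Cohomological fibrations of $\Mo{n}$}\label{FIB}
From now on $n\geq 6$, unless otherwise stated. By \cite[Theorem 3.7]{BM2} a morphism with connected fibers from $\Mo{n}$ onto $\P^1$ is a forgetful map. The class of its fiber has square zero. We classify all rational classes with this property, with no positivity assumption.

\begin{Theorem}\label{square}
If $u\in A^1_\Q$ and $u^2=0$, then $u=\pi_R^*u'$ for a set $R$ of five markings and a class $u'$ on $\Mo{R}$.
\end{Theorem}
\begin{proof}
We may assume that $u$ is integral, non-zero and primitive. Throughout the proof $\tau,\sigma$ denote triples of markings. We call $\tau$ \textit{active} if $m(\tau)=u\cdot F_\tau\neq 0$.

Let $X\subsetneq[n]$ with $|X|\geq 4$. A general plane in the Kapranov model of $\Mo{X\cup\{*\}}$ meets each center of codimension two in one point, and misses the other centers. Restricting $u^2=0$ to the preimage of this plane we get
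\begin{equation}\label{eq:sq}
m(X)^2=\sum_{\tau\subseteq X}m(\tau)^2.
\end{equation}
This holds trivially for $|X|\leq 3$. Since $u\neq 0$, there is an active triple. If $\tau,\sigma$ are disjoint, there is a stratum $\P^1\times\P^1$ with rulings $F_\tau$ and $F_\sigma$, on which $u^2=2m(\tau)m(\sigma)$. Therefore \textit{any two active triples meet}.

If $X$ contains an active triple $\sigma$, then $X^c$ contains none, so $m(X^c)=0$ by (\ref{eq:sq}). Lemma \ref{compl} gives
\begin{equation}\label{eq:lin}
m(X)=W-d(X^c)=d(X)-W\quad\text{for }X\supseteq\sigma.
\end{equation}
On the sets $X\supseteq\sigma$, both sides of (\ref{eq:sq}) are thus polynomials of degree at most two in the indicator variables of $X\setminus\sigma$. They agree when $|X\setminus\sigma|\leq 2$, because such sets are proper. Hence (\ref{eq:sq}) holds for $X=[n]$ as well. Comparing its instances for $[n]$, $[n]\setminus i$, $[n]\setminus j$ and $[n]\setminus ij$ we find
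\begin{equation}\label{eq:pt}
\sum_{\tau\ni i}m(\tau)^2=d_i(2W-d_i),\qquad \sum_{\tau\ni i,j}m(\tau)^2=2d_id_j.
\end{equation}
Summing the first identity over $i$ gives $3W^2=4W^2-\sum d_i^2$, that is $\sum d_i^2=W^2$.

Now we use parity. Let $O$ be the set of $i$ such that $d_i$ is odd. Since $\sum d_i=2W$ is even, $W$ is even, and so $|O|$ is divisible by four. By (\ref{eq:lin}) an active triple satisfies $m(\tau)\equiv|\tau\cap O|$ modulo two. If $O$ were empty, all the $m(X)$ would be even by (\ref{eq:sq}), against primitivity. For distinct $i,j\in O$, the second sum in (\ref{eq:pt}) is congruent to $2$ modulo $4$. So $ij$ lies in at least two triples with $m(\tau)$ odd. These triples are active and contained in $O$.

Suppose that $|O|\geq 8$. Take an active triple $\sigma$ and four distinct elements $i,j,h,l$ of $O\setminus\sigma$. There are active triples $xij$, $x'ij$, $yhl$ with $x\neq x'$, and necessarily $x,x',y\in\sigma$. One of the first two is disjoint from the third, a contradiction.

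Hence $|O|=4$, and the four triples in $O$ are active. A triple with two elements $i,j\notin O$ misses one of them, so it is not active, and $d_id_j=0$ by (\ref{eq:pt}). Thus $d$ is supported on a set $R$ of five markings. By the first identity in (\ref{eq:pt}) all active triples lie in $R$. It follows that $m(X)=m(X\cap R)$ for all $X$: this is (\ref{eq:lin}) if $X$ contains an active triple, and both terms vanish otherwise. By Construction \ref{coord} the class $u$ is a pull-back via $\pi_R$.
\end{proof}

Next we recover boundary divisors from the classes $H_S$.

\begin{Lemma}\label{annH}
Let $I$ be a large split. A class $u\in A^1_\Q$ satisfies $uH_S=0$ for all $S$ bisected by $I$ if and only if it is a multiple of $D_I$.
\end{Lemma}
\begin{proof}
The divisor $D_I$ lies in a fiber of $\pi_S$, so $D_IH_S=0$. Conversely, suppose first that $uH_S=0$ for one set $S=abce$.

Let $|X|\geq 3$ and $|X\cap S|\leq 1$. Choose a partition into four parts that separates the elements of $S$ and has $X$ in one part. It gives a subvariety $\Mo{X\cup\{*\}}\times\Mo{4}$ on which $H_S$ is the class of $\Mo{X\cup\{*\}}\times\{pt\}$. Therefore $m(X)=0$.

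For $j\notin S$ set $Y=abcj$. On the surface $\Mo{Y\cup\{*\}}$ we have $H_S=\psi_*-D_{abc}$, so $m(Y)=m(abc)$. The complements of $Y$ and of $abc$ meet $S$ in one point, and (\ref{eq:compl}) yields $d_j=0$.

Now let $S$ range over the sets bisected by $I$. Since $I$ is large, each marking is missed by some $S$. So $d=0$, and $m(X)=m(X^c)$ for all $X$. Moreover $m(X)=0$ whenever $X^c$ has at least three elements and meets both $I$ and $I^c$. Hence $m(X)\neq 0$ only for $X=I$ or $X=I^c$.
\end{proof}

Let $\iota$ be the automorphism of $A$ acting by $(-1)^i$ on $A^i$. It is induced by complex conjugation.

\begin{Theorem}\label{ring}
The automorphism group of the graded ring $A$ is $S_n\times\{1,\iota\}$.
\end{Theorem}
\begin{proof}
For $|R|=5$ let $V_R=\pi_R^*A^1(\Mo{R})_\Q$. It has as a basis the five classes $H_S$ with $S\subset R$. The classes of square zero in $V_R$ form a non-degenerate quadric cone with a non-zero rational point. This cone is irreducible, its rational points are Zariski dense, and it spans $V_R$. By Theorem \ref{square} these cones are the irreducible components of the Zariski closure of $\{u\in A^1_\Q\,:\,u^2=0\}$.

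So an automorphism $\varphi$ of $A$ permutes the spaces $V_R$. By Remark \ref{basis} the non-zero intersections $V_R\cap V_{R'}$, with $R\neq R'$, are exactly the lines $\Q H_S$. Thus $\varphi$ permutes the sets of four markings and the sets of five markings, preserving inclusion. In particular it acts on the Johnson graph, whose vertices are the sets $S$, two of them being adjacent if they share three elements. The automorphisms of this graph come from $S_n$ and, when $n=8$, from complementation \cite[Theorem 9.1.2]{BCN}. Complementation does not carry the five subsets of a set $R$ to the five subsets of a set $R'$, so it does not occur. After composing with a permutation we may assume that $\varphi$ preserves each line $\Q H_S$.

By Lemma \ref{annH}, and since $\varphi$ is defined over $\Z$, we have $\varphi(H_S)=\epsilon_SH_S$ and $\varphi(D_I)=\epsilon_ID_I$ for large $I$, with $\epsilon_S,\epsilon_I=\pm1$. For six distinct markings $x,y,a,b,c,e$, Remark \ref{basis} gives a relation
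$$H_{xyac}+H_{xybe}-H_{xyae}-H_{xybc}=-\sum_{I\text{ large}}m(I)D_I.$$
Apply $\varphi$ and then $d$. Up to scale there is only one linear relation among the four indicator vectors involved, so the four signs $\epsilon_S$ agree. Any two adjacent sets occur in such a relation. Hence all the $\epsilon_S$ agree, and after composing with $\iota$ if necessary they are equal to one.

Given a large split $I$, choose $x,a,c\in I$ and $y,b,e\notin I$. Then $m(I)=1$ in the relation above, so $\epsilon_I=1$. The vectors $\mathbf{1}_S$ span $\Q^n$, so the $H_S$ and the large $D_I$ span $A^1_\Q$. Therefore $\varphi$ is the identity. Finally, $S_n\times\{1,\iota\}$ acts faithfully on the set of classes $\pm H_S$.
\end{proof}

\section{Deformations of Keel's relations}\label{DEF}
In this section $k$ is a field of any characteristic. Suppose that each relation $D_ID_J=0$ is replaced by $D_ID_J=z\,\ell_{IJ}$, where $z$ is a parameter and $\ell_{IJ}\in A^1_k$. If $J$ and $K$ both cross $I$, the two ways of computing $D_ID_JD_K$ give
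\begin{equation}\label{eq:syz}
D_K\,\ell_{IJ}=D_J\,\ell_{IK}\quad\text{in }A^2_k.
\end{equation}
We are going to solve these equations, beginning with a characterization of boundary divisors.

\begin{Lemma}\label{ann}
Let $n\geq 5$ and let $I$ be a split. If $u\in A^1_k$ vanishes on $D_L$ for every pair $L$ crossing $I$, then $u$ is a multiple of $D_I$.
\end{Lemma}
\begin{proof}
We may assume that $|I|\geq 3$, and we take the root $r$ in $I^c$. Let $X\subseteq[n]\setminus r$. If some $a\in I$ is not in $X$, then the pair $ar$ is disjoint from $X$, and $m(X)=0$. If $X\supsetneq I$, divide $X$ into three parts, each meeting $I$, and complete them with $X^c$ to a partition $P$. One of the three parts contains a pair crossing $I$, so $u\cdot F_P=0$. By (\ref{eq:third}) and the previous case, $u\cdot F_P=m(X)$. So only $m(I)$ can be non-zero.
\end{proof}

Two crossing splits are called \textit{adjacent} if both are pairs, that is if they have the form $ab$, $ac$.

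\begin{Proposition}\label{key}
For any two crossing splits let $\ell_{IJ}=\ell_{JI}\in A^1_k$ be given, and assume that (\ref{eq:syz}) holds whenever $J$ and $K$ cross $I$. Then there are scalars $w_I$, one for each split, and $c_\tau$, one for each triple of markings, such that
$$\ell_{IJ}=\left\{\begin{array}{ll}
w_ID_J+w_JD_I+c_{abc}D_{abc} & \text{if $I=ab$ and $J=ac$ are adjacent,}\\
w_ID_J+w_JD_I & \text{otherwise.}
\end{array}\right.$$
\end{Proposition}
\begin{proof}
Fix crossing splits $I,J$, and write $\ell=\ell_{IJ}$. Their symmetric difference $E$ is a split crossing both. A pair crosses $E$ if and only if it crosses exactly one of $I$ and $J$.

\textit{Step 1.} Let $L\neq I$ be a pair crossing $J$ and not $I$. Then $I$ induces a split of the markings of $D_L\cong\Mo{n-1}$, and every boundary divisor of $D_L$ crossing it is the restriction of some $D_K$ with $K$ crossing $I$. The class $D_J$ restricts to zero on $D_L$. By (\ref{eq:syz}) so does $D_K\ell$. Lemma \ref{ann}, applied on $D_L$, gives a scalar $\alpha_L$ such that $\ell-\alpha_LD_I$ vanishes on $D_L$.

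Let $L'$ be another such pair. The equivalence relation generated by $L$ and $L'$ has $n-2\geq 4$ classes, each contained in a side of $I$. Merge them into a partition $P$ with four parts having the same property. Then $D_I\cdot F_P=\pm1$, and
$$\alpha_L\,D_I\cdot F_P=\ell\cdot F_P=\alpha_{L'}\,D_I\cdot F_P.$$
So $\alpha_L$ does not depend on $L$. Exchanging the roles of $I$ and $J$, we obtain scalars $\alpha,\beta$ such that
$$u=\ell-\alpha D_I-\beta D_J$$
vanishes on $D_L$ for every pair $L\neq I,J$ crossing $E$.

\textit{Step 2.} We claim that $u=\mu D_E$ if $I,J$ are not adjacent, and that $u=\mu D_E+cD_{abc}$ if $I=ab$, $J=ac$. There are three cases.
\begin{itemize}
\item[(\textit{a})] If $I$ and $J$ are large, this is Lemma \ref{ann}.
\item[(\textit{b})] Let $I=ab$ and let $J$ be large, with $a\in J$. Any set strictly containing $ab$ contains a pair other than $ab$ crossing $E$. So $m(X)=0$ for $X\subsetneq[n]\setminus ab$. The set $[n]\setminus ab$ has at least four elements. Divide it into three parts, one of which meets both $J\setminus a$ and $J^c\setminus b$, and hence contains a pair crossing $E$. Equation (\ref{eq:third}) gives $m([n]\setminus ab)=0$. Thus $u$ vanishes on $D_{ab}$ too, and Lemma \ref{ann} applies.
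\item[(\textit{c})] Let $I=ab$, $J=ac$, so that $E=bc$, and set $R=[n]\setminus abc$. The class $u$ vanishes on $D_{bx}$ and $D_{cx}$ for all $x\in R$. Take $b$ as the root. Then $m(X)=0$ unless $X\supseteq R$. If $X=R\cup c$ or $X=R\cup ac$, divide $X$ into three parts each meeting $R$, which is possible because $|R|\geq 3$. One part contains a pair $cx$, and (\ref{eq:third}) gives $m(X)=0$. Hence $u$ is a combination of $D_R=D_{abc}$ and $D_{R\cup a}=D_E$.
\end{itemize}

\textit{Step 3.} We show that $\mu=0$. Equation (\ref{eq:syz}) with $K=E$ reads $D_Eu=D_J\ell_{IE}$. Choose a side of $E$ with at least three elements, and in it a pair $L$ crossing $J$. In case (\textit{c}) we have $L=ax$ with $x\in R$, so $L$ crosses $abc$ as well. Multiplying by $D_L$ we get $\mu D_E^2D_L=0$. The stratum $D_E\cap D_L$ has positive dimension, so it contains an F-curve having $E$ or $E^c$ as a part. On this curve $D_E$ has degree $-1$. Hence $D_E^2D_L\neq 0$, and $\mu=0$.

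\textit{Step 4.} Let $w_{I,J}$ be the coefficient of $D_J$ in $\ell_{IJ}$. We show that it does not depend on $J$. Note that
\begin{equation}\label{eq:abc}
\text{the only splits crossing $ab$ and compatible with $abc$ are $ac$ and $bc$.}
\end{equation}
Let $J,K$ be distinct compatible splits, both crossing $I$. By (\ref{eq:abc}) the terms $D_{abc}$ do not contribute to (\ref{eq:syz}), which becomes $w_{I,J}D_JD_K=w_{I,K}D_JD_K$. So $w_{I,J}=w_{I,K}$.

Any split crossing $I$ is compatible with a pair crossing $I$. The pairs crossing $I$ are the edges of the complete bipartite graph on $I\sqcup I^c$. Its sides have at least two and three vertices, so any two edges are joined by a chain of edges in which consecutive ones are disjoint. Therefore $w_{I,J}=w_I$ depends only on $I$.

Finally, $D_{bc}D_{abc}=D_{ac}D_{abc}\neq 0$, since these are the classes of two fibers of the projection $D_{abc}\rightarrow\Mo{4}$. Equation (\ref{eq:syz}) for $I=ab$, $J=ac$, $K=bc$ shows that $D_{abc}$ has the same coefficient in $\ell_{ab,ac}$ and in $\ell_{ab,bc}$. So this coefficient depends only on the triple.
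\end{proof}

\begin{Remark}
The terms $c_\tau$ cannot be omitted from the statement. By (\ref{eq:abc}) and the last paragraph of the proof, any choice of the $c_\tau$ solves (\ref{eq:syz}).
\end{Remark}

We apply the proposition to graded deformations of the ring.

\begin{Proposition}\label{normal}
Let $\wt A$ be a commutative graded $k[z]$-algebra, with $\deg z=1$, which is free as a module and satisfies $\wt A/z\wt A=A_k$. There is a linear section $u\mapsto\wt u$ of $\wt A^1\rightarrow A^1_k$ such that, for crossing splits,
\begin{equation}\label{eq:normal}
\wt D_{ab}\wt D_{ac}=c_{abc}\,z\,\wt D_{abc},\qquad \wt D_I\wt D_J=0\ \text{ if $I,J$ are not adjacent,}
\end{equation}
for some scalars $c_\tau\in k$.
\end{Proposition}
\begin{proof}
Start with any linear section, and write $\wt D_I\wt D_J=z\,\wt\ell_{IJ}+e_{IJ}z^2$ with $e_{IJ}\in k$. Since $z$ is not a zero divisor, the $\ell_{IJ}$ satisfy (\ref{eq:syz}), and Proposition \ref{key} applies.

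Given four markings $a,b,c,e$, choose a large split $I$ appearing in $G_{ab|ce}$. Multiplying the identity $\wt G_{ac|be}=\wt G_{ae|bc}$ by $\wt D_I$, we see that the sums of the $w_J$ over the components of $G_{ac|be}$ and of $G_{ae|bc}$ agree. So $D_J\mapsto w_J$ defines a linear form $w$ on $A^1_k$. After replacing $\wt u$ with $\wt u-w(u)z$ we may assume that $w=0$.

It remains to show that $e_{IJ}=0$. If $I$ is large, choose $K\neq J$ crossing $I$. Associativity gives $e_{IJ}D_K=e_{IK}D_J$, so $e_{IJ}=0$ by Remark \ref{basis}. If $I=ab$ and $J=ac$, let $K=axy$ with $x,y\notin abc$. This is a large split crossing both $ab$ and $abc$. Multiplying the relation for $\wt D_{ab}\wt D_{ac}$ by $\wt D_K$ we get $e_{IJ}z^2\wt D_K=0$.
\end{proof}

\begin{Lemma}\label{points}
Let $x:A^1_k\rightarrow k$ be a linear form whose values $x_I=x(D_I)$ satisfy the equations (\ref{eq:normal}) with $z=1$. Then $x$ is a linear combination of the forms $u\mapsto u\cdot F_\tau$, where $\tau$ ranges over the triples such that $x_\tau\neq 0$.
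\end{Lemma}
\begin{proof}
Call a triple $\tau=abc$ \textit{special} if $c_\tau x_\tau\neq 0$. In this case the three products of two among $x_{ab},x_{ac},x_{bc}$ are equal and non-zero, so these three numbers have a common value $y_\tau$. Two distinct special triples do not share two markings, because they would be crossing large splits on which $x$ does not vanish.

By (\ref{eq:DF}), the curve $F_\tau$ has degree $1$ on the divisors of the three pairs in $\tau$, degree $-1$ on $D_\tau$, and degree $0$ on the other boundary divisors. Set
$$x'=x-\sum_{\tau\text{ special}}y_\tau F_\tau.$$
If $x'_I\neq 0$, then $x_I\neq 0$ and $I$ is not a pair inside a special triple. By (\ref{eq:normal}) we get $x'_Ix'_J=0$ for all crossing $I,J$. By Theorem \ref{keel} the form $x'$ extends to a ring homomorphism $A_k\rightarrow k$. Since the elements of $A^1_k$ are nilpotent, $x'=0$.
\end{proof}

\section{Topological symmetries of $\Mo{n}$}\label{AUT}
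Lemma \ref{points} will describe the weights of a group action at its fixed points. We shall need classes on which all these weights vanish, and we take them from a Hassett's space.

\begin{Lemma}\label{hassett}
If $n\geq 7$ there are $u_1,...,u_N\in A^1$, of degree zero on every $F_\tau$, whose product is the class of a point.
\end{Lemma}
\begin{proof}
Let $\overline{M}$ be the Hassett's space with all $n$ weights equal to $1/3$. It is a smooth projective variety, and it receives a birational reduction morphism from $\Mo{n}$ \cite[Theorems 2.1 and 4.1]{Ha}. Three markings are allowed to coincide, so this morphism contracts every $F_\tau$.

Let $s_1,...,s_n$ be the sections of the universal curve over $\overline M$. Consider the four divisors
$$s_1=s_2,\quad s_1=s_3,\quad s_n=s_{n-1},\quad s_n=s_{n-2},$$
together with the $n-7$ divisors of nodal curves with splits $\{1,...,j\}$, for $4\leq j\leq n-4$. These $N$ divisors meet in a single point, a chain in which every component has exactly three distinct special points. They meet transversally, since the differences of the colliding markings and the smoothing parameters of the nodes are local coordinates there. We take their pull-backs.
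\end{proof}

We use \v{C}ech cohomology. Let $C$ be a cyclic group of prime order $p$, so that $H^*(BC,\Z)=\Z[z]/(pz)$ with $z\in H^2$. The localization theorem \cite[Theorem 4.2]{Qu} says that, if $C$ acts on a compact space $M$ with fixed locus $M^C$, then the restriction
$$H^*_C(M,\F_p)\rightarrow H^*(M^C\times BC,\F_p)$$
becomes an isomorphism after inverting $z$.

\begin{Proposition}\label{trivial}
Let $M$ be a closed topological manifold with $H^*(M,\Z)\cong H^*(\Mo{n}(\mathbb{C}),\Z)$. If $C$ acts on $M$, and acts trivially on $H^*(M,\Z)$, then it acts trivially on $M$.
\end{Proposition}
\begin{proof}
The manifold $M$ is connected and orientable, of dimension $2N$. The spectral sequence
$$H^i(BC,\Z)\otimes H^j(M,\Z)\Rightarrow H^{i+j}_C(M,\Z)$$
lives in even degrees, so it degenerates. By the Leray-Hirsch theorem, $\wt A=H^*_C(M,\Z)\otimes\F_p$ satisfies the hypotheses of Proposition \ref{normal} with $k=\F_p$, once degrees are halved. Likewise $H^*_C(M,\F_p)$ is a finite free module over $H^*(BC,\F_p)$, and it contains $\wt A$. In particular it has no $z$-torsion. By the localization theorem $M^C$ has finitely many connected components, and an element of $\wt A$ is zero if it restricts to zero on each of them. Fix a section $u\mapsto\wt u$ as in Proposition \ref{normal}.

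Suppose that $M^C\neq M$, and let $Y$ be a component of $M^C$. Since $Y$ is a proper closed subset of $M$, we have $H^{2N}(Y,\F_p)=0$. The group $H^1(Y,\Z)$ is torsion-free, so
$$H^2(Y\times BC,\Z)=H^2(Y,\Z)\oplus\F_p\,z.$$
Therefore $\wt u$ restricts to $u_{|Y}+x(u)z$, where $x$ is a linear form on $A^1_{\F_p}$ depending on $Y$. Restricting (\ref{eq:normal}) to a point of $Y$, we see that Lemma \ref{points} applies to $x$.

Let $n\geq 7$, and take $u_1,...,u_N$ as in Lemma \ref{hassett}. Then $x(u_i)=0$ for all $i$. So $\wt u_1\cdots\wt u_N$ restricts to a class in $H^{2N}(Y,\F_p)$, that is to zero. This holds for every $Y$, hence $\wt u_1\cdots\wt u_N=0$. But modulo $z$ this product is the class of a point, a contradiction.

Let $n=6$, and consider instead $\wt D_{12}\wt D_{34}\wt D_{56}$, which is again the class of a point modulo $z$. If $x=0$ it restricts to zero on $Y$, as before. If $x\neq 0$, Lemma \ref{points} gives a triple $\tau$ with $x_\tau\neq 0$. The restriction of $\wt D_\tau$ is then $x_\tau z$ plus a nilpotent class, so it is not a zero divisor. The large split $\tau$ crosses one of the pairs $12$, $34$, $56$, say $L$. Since $\wt D_\tau\wt D_L=0$, the class $\wt D_L$ restricts to zero on $Y$. So the product restricts to zero on every component, and we reach the same contradiction.
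\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
The first statement is Theorem \ref{ring}. Let $G$ be a compact Lie group acting faithfully on $M$. The kernel of its action on $H^2(M,\Z)$ is a closed subgroup. It acts trivially on the whole cohomology ring, which is generated by $H^2$. A non-trivial compact Lie group contains an element of prime order, so this kernel is trivial by Proposition \ref{trivial}. Hence $G$ embeds in $\Aut(A)\cong S_n\times S_2$.
\end{proof}

\section{Degenerations of $\Mo{n}$}\label{RIG}
Let $R$ be a complete discrete valuation ring, of any characteristic, with fraction field $K$ and algebraically closed residue field. We use intersection theory over $R$ as in \cite[Sections 20.1--20.3]{Fu}. All the products below are taken with supports in the special fiber, so that their degrees are defined.

\begin{Remark}\label{zariski}
Let $\cC$ be an integral scheme, projective and flat over $R$, of relative dimension one. If $V$ is a Cartier divisor on $\cC$ supported on the special fiber, then $\deg V^2\leq 0$. This is Zariski's lemma \cite[Theorem 9.1.23]{Li}, applied on a resolution of $\cC$.
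\end{Remark}

\begin{Theorem}\label{model}
Let $\cX$ be a smooth projective $R$-scheme. Any isomorphism of its generic fiber with $\Mo{n}\times\operatorname{Spec}K$ extends to an isomorphism $\cX\cong\Mo{n}\times\operatorname{Spec}R$.
\end{Theorem}
\begin{proof}
The special fiber $X_0$ is smooth and connected, so it is a prime principal divisor, and $\Pic(\cX)=A^1$. Restriction to $X_0$ preserves intersection numbers of divisors. By Poincar\'e duality it embeds $A^1_\Q$ in the space $N^1(X_0)_\Q$ of divisors modulo numerical equivalence. The dimension of this space is at most the second $\ell$-adic Betti number of $X_0$, which is the rank of $A^1$. We may therefore identify $N^1(X_0)_\Q$ with $A^1_\Q$.

Let $\cD_I$ be the closure of $D_I$ in $\cX$. It is a Cartier divisor. If $I$ and $J$ cross, then $\cD_I$ and $\cD_J$ meet properly, and only inside $X_0$. So their intersection cycle is an effective divisor $Z_{IJ}$ on $X_0$. Let $\ell_{IJ}\in A^1_\Q$ be its numerical class. If $J$ and $J'$ cross $I$, commutativity of the intersection of Cartier divisors on $\cD_I$ gives $\cD_{J'}\cdot Z_{IJ}=\cD_J\cdot Z_{IJ'}$ in the Chow group of $X_0$. Intersecting with products of divisors, we deduce that (\ref{eq:syz}) holds in $A^2_\Q$. Let $w_I,c_\tau\in\Q$ be given by Proposition \ref{key}. We show that they all vanish.

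\textit{Step 1: $c_\tau=0$.} Let $S$ be a set of four markings, and let $\gamma$ be an F-curve in the generic fiber contracted by $\pi_S$. Then $\gamma$ lies in a boundary fiber $G_3$ of $\pi_S$. Let $G_1,G_2$ be the other two, and let $\cC,\cG_1,\cG_2,\cG_3$ be the closures in $\cX$ of $\gamma,G_1,G_2,G_3$. The divisors $\cG_1$ and $\cG_2$ are linearly equivalent, and they meet $\cC$ only in its special fiber. By Remark \ref{zariski},
$$\deg(\cG_1\cdot\cG_2\cdot\cC)\leq 0.$$
On the other hand, $\cG_1\cdot\cG_2$ is the sum of the divisors $Z_{IJ}$, for $D_I$ in $G_1$ and $D_J$ in $G_2$. Each triple $\tau\subset S$ is the union of exactly one adjacent couple $I,J$ in this sum. So the class of $\cG_1\cdot\cG_2$ is $\sum_{\tau\subset S}c_\tau D_\tau$ plus a multiple of $H_S$. By the projection formula, the degree above is the degree of this class on the special fiber of $\cC$, that is its degree on $\gamma$. Hence
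$$\sum_{\tau\subset S}c_\tau\,D_\tau\cdot\gamma\leq 0.$$
Write $S=abce$, choose $x\notin S$, and let $Y=[n]\setminus abcex$, which is not empty. The partitions $(abc,e,x,Y)$ and $(ab,c,ex,Y)$ give F-curves contracted by $\pi_S$. By (\ref{eq:DF}) the corresponding inequalities are $-c_{abc}\leq 0$ and $c_{abc}\leq 0$.

\textit{Step 2: $w_I=0$.} Let $h$ be the class of a very ample line bundle on $\cX$. Let $v=\sum v_JD_J$ be an integral combination of boundary divisors with $J$ crossing $I$, and set $\mathcal{V}=\sum v_J\cD_J$. The restriction of $\mathcal{V}$ to $\cD_I$ is supported on the special fiber. Cut $\cD_I$ with $N-2$ hyperplanes whose reductions are general. The result has a special fiber of dimension one, so it is an effective sum of integral schemes, flat of relative dimension one over $R$. By Remark \ref{zariski}, Step 1, and the relation $vD_I=0$, we get
$$0\geq\deg(\mathcal{V}^2\cdot\cD_I\cdot h^{N-2})=v\cdot\Big(\sum_Jv_J\ell_{IJ}\Big)\cdot h^{N-2}=w_I\,v^2\cdot h^{N-2}.$$
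Choose $S,S'$ bisected by $I$ with $|S\cap S'|=3$. Both $v=H_S+H_{S'}$ and $v=H_S-H_{S'}$ can be written in the required form, and their squares are $2H_SH_{S'}$ and $-2H_SH_{S'}$. The product $H_SH_{S'}$ is the class of a general fiber of $\pi_{S\cup S'}$, so it has positive degree with respect to $h$. Therefore $w_I=0$.

\textit{Step 3.} The effective divisors $Z_{IJ}$ are now numerically trivial, hence zero. So $\cD_I\cap\cD_J=\emptyset$ whenever $I$ and $J$ cross. In the notation of Step 1, the divisors $\cG_1,\cG_2,\cG_3$ are pairwise disjoint.

Let $\lambda_S$ be the cross-ratio with zero divisor $G_1$, polar divisor $G_2$, and value $1$ on $G_3$. Its divisor on $\cX$ is $\cG_1-\cG_2+\nu X_0$ for some integer $\nu$. Near a point of $\cG_3\cap X_0$, the function $\lambda_S$ is a unit times the $\nu$-th power of a uniformizer of $R$. Restricting to $\cG_3$, which is flat over $R$, we find $\nu=0$. So the zeros and the poles of $\lambda_S$ are disjoint, and $\lambda_S$ defines a morphism $\cX\rightarrow\P^1_R$.

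The cross-ratios embed $\Mo{n}$ as a closed subscheme of a product of projective lines over $\Z$ \cite{GHP}. Therefore the given isomorphism extends to a birational morphism $\cX\rightarrow\Mo{n}\times\operatorname{Spec}R$. Since $\Pic(\cX)=A^1$, the ample class $h$ is a pull-back, and this morphism is finite. The target is normal, so it is an isomorphism.
\end{proof}

To pass to arbitrary families we use infinitesimal rigidity, that is the vanishing of $H^1(\Mo{n},T_{\Mo{n}})$. It is proved in \cite{Hac} in characteristic zero, and in \cite{FM} over any perfect field.

\begin{proof}[Proof of Theorem \ref{th:rig}]
Let $B$ be a connected Noetherian scheme. Any two of its points are joined by a chain of specializations and generizations. Each non-trivial specialization is realized by a morphism from the spectrum of a ring $R$ as above. Being isomorphic to $\Mo{n}$ is insensitive to extensions of algebraically closed fields. So we may assume that $B=\operatorname{Spec}R$.

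If the geometric generic fiber is $\Mo{n}$, then so is the generic fiber after a finite extension of $K$. By Theorem \ref{model} the special fiber is $\Mo{n}$. Conversely, suppose that the special fiber is $\Mo{n}$. By infinitesimal rigidity the formal completions of $\cX$ and of $\Mo{n}\times\operatorname{Spec}R$ along their special fibers are isomorphic. By Grothendieck's existence theorem the two schemes are isomorphic.

Finally, consider a holomorphic family with K\"ahler fibers. The Hodge numbers are constant, so $h^{0,2}=0$ on every fiber. By Kodaira's embedding theorem every fiber is projective, and an ample line bundle on a fiber extends to the nearby ones. Hence, locally on $B$, the family is induced by a holomorphic map to a connected component of the open subscheme of a Hilbert scheme parametrizing smooth subvarieties. By the algebraic case, the set of points of $B$ whose fiber is $\Mo{n}$ is open and closed.
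\end{proof}

\end{document}
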